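\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathcal K_\bullet}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dto}{\dashrightarrow}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\length}{length}

\title{The implicitization problem for $\phi:\PP^n\dto(\PP^1)^{n+1}$\\
by means of norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Botbol's theorem on the implicit equation of a
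hypersurface parametrized by a rational map $\phi:\PP^n\dto(\PP^1)^{n+1}$.
The acyclicity conditions for the associated Koszul complex come from the
rank of a linear system. The Macaulay resultant, seen as a polynomial in
one pair of variables, is a norm from the function field of $\PP^n$. This
yields the implicit equation together with its exponent $\deg(\phi)$, over
any field.

The same computation gives the extra factors that appear under weaker
hypotheses, with their multiplicities. It also shows that, in positive
degrees, Botbol's condition for the absence of extra factors is necessary.
\end{abstract}

\section{Introduction}

Let $k$ be a field and let $\phi:\PP^n\dto(\PP^1)^{n+1}$ be a generically
finite rational map, given by $n+1$ pairs $(f_i:g_i)$ of forms of degree
$d_i$. Its closed image is a hypersurface, with an irreducible equation
$H$. Consider the forms $L_i=f_iy_i-g_ix_i$ and their Koszul complex $\KK$.
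The main theorem of N.~Botbol in \cite[\S4.1]{Bot09} characterizes the
acyclicity of $\KK$ in terms of the base locus. It also states that, if the
base locus is small enough, then up to nonzero constants
\[
 \det((\KK)_\nu)=\Res(L_0,\dots,L_n)=H^{\deg(\phi)}
 \qquad\text{for }\nu>\textstyle\sum_i(d_i-1).
\]
The first equality is the classical determinantal formula for the
resultant. The second is the one that has to be proved.

The proof in \cite{Bot09} follows the approach of L.~Bus\'e and
J.-P.~Jouanolou \cite{BJ}. Acyclicity is deduced from a theorem of
L.~Avramov on symmetric algebras \cite{Avr}. The unmixedness theorem is then
used to show that the incidence scheme is the closure of the graph of
$\phi$. Finally, the divisor of the determinant is written in terms of
lengths of localized graded pieces of $H_0(\KK)$, and the length at $(H)$ is
identified with $\deg(\phi)$. The only other treatments we know are the
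extensions to arithmetically Cohen--Macaulay domains in \cite{Bot11} and
\cite[Ch.~4]{BotTh}, which keep this framework.

We replace these steps by a computation in a field extension. Single out
the pair $x_0,y_0$, set $y_1=\dots=y_n=1$, and work over
$K=k(x_1,\dots,x_n)$. A count of transcendence degrees shows that no
solution of $L_1=\dots=L_n=0$ is a base point. These equations therefore
just say that $x_j=f_j/g_j$, and the algebra they define is the function
field of $\PP^n$, unless it is zero. So the resultant is the norm of $L_0$,
which is a power of the minimal polynomial of $f_0/g_0$. This proves that
$\Res/H^{\deg(\phi)}$ does not involve $x_0,y_0$. By symmetry it involves no
variable at all. We never have to show that the incidence scheme is
irreducible or generically reduced, and inseparable maps need no special
treatment.

Several ingredients have earlier sources. For $n=1$ the formula is
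classical, see for instance \cite{SW}. Treating one coordinate at a time
underlies the partial degree formulae of S.~P\'erez-D\'iaz and J.~R.~Sendra
\cite{PDS}. Evaluating a specialized resultant by a formula of Poisson type
is a standard technique, see for instance \cite[\S4]{PS}. The stratification
of the base locus that we use comes from \cite{Bot09}. Counting dimensions
along it is the usual way of finding the dimension of a symmetric algebra
(cf.\ \cite{HR}), and here it takes the place of Avramov's theorem. No result
of \cite{Bot09} is used.

The main theorem is Theorem~\ref{main}. Besides the classical facts of
Section~\ref{prelim}, its proof needs only Lemma~\ref{norm}. Afterwards we
apply the same argument to the extra factors. We recover the factorization
of \cite[\S4.2]{Bot09} and obtain a converse to the main theorem.

\section{Preliminaries on commutative algebra}\label{prelim}

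\subsection{Notation and the Koszul complex}

Throughout, $n\ge1$ and
\[
 A=k[t_0,\dots,t_n],\qquad S=k[x_0,y_0,\dots,x_n,y_n],\qquad R=A\otimes_kS.
\]
For each $i$, the forms $f_i,g_i\in A$ have degree $d_i$ and are not both
zero. They need not be coprime. We put $\eta=\sum_{i=0}^n(d_i-1)$. The
complex $\KK$ is the Koszul complex of $L_0,\dots,L_n$ over $R$. Its strand
$(\KK)_\nu$ of degree $\nu$ in the variables $t$ is a complex of free
$S$-modules.

Varieties are taken over $k$, and irreducible means irreducible over $k$.
The empty set has dimension $-1$ and the unit ideal has infinite
codimension. The degree of a generically finite map is the degree of the
function field of its source over that of its image.

We use the standard criterion for acyclicity \cite[\S\S1.6, 2.1]{BH}: the
Koszul complex of $s$ forms of positive degree in a polynomial ring in $N$
variables over $k$ is acyclic if and only if their zero set in $\bar k^N$
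has dimension at most $N-s$.

\subsection{The Macaulay resultant and Poisson's formula}

The resultant of forms $P_0,\dots,P_n$ in $t_0,\dots,t_n$, of degrees
$d_0,\dots,d_n$, is an integer polynomial in their coefficients. It is
homogeneous of degree $\prod_{j\ne i}d_j$ in the coefficients of $P_i$, and
permuting the forms changes at most its sign.

Let $B$ be a finite-dimensional algebra over a field $K$, and $\Lambda$ a
polynomial ring over $K$. For $z\in B\otimes_K\Lambda$, the \emph{norm}
$N_{B/K}(z)\in\Lambda$ is the determinant of multiplication by $z$. It equals
$1$ if $B=0$.

\begin{thm}[classical]\label{res}
Let $K$ be a field and $\Lambda$ a polynomial ring over $K$.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item If $P_0,\dots,P_n\in K[t]$, their resultant vanishes if and only if
they have a common zero in $\PP^n(\bar K)$.
\item If $P_0,\dots,P_n\in\Lambda[t]$ have nonzero resultant and $\nu>\eta$,
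the determinant of the strand of degree $\nu$ of their Koszul complex is
their resultant, up to a factor in $K^*$.
\item Let $P_1,\dots,P_n\in K[t]$, and let $\lambda\in K[t]$ be a nonzero
linear form that vanishes at none of their common zeros in $\PP^n(\bar K)$.
Then $B=K[t]/(P_1,\dots,P_n,\lambda-1)$ is finite-dimensional, and there is
$c\in K^*$ such that
\[
 \Res(P_0,\dots,P_n)=c\,N_{B/K}(P_0)
\]
for every form $P_0\in\Lambda[t]$ of degree $d_0$.
\end{enumerate}
\end{thm}

For (R1) see \cite[Prop.~2.3]{Jou}, and for (R2) see \cite{Cha}. Both are
also quoted as background in \cite{Bot09}. Statement (R3) is Poisson's
formula \cite[Prop.~2.7]{Jou}, \cite[Ch.~3, Thm.~3.4]{CLO}, written in
coordinates in which $\lambda$ is one of the variables.

\begin{rem}
Poisson's formula is a formal consequence of (R2), so we assume nothing about
resultants beyond what \cite{Bot09} assumes. To see this, take the $d_i$
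positive and $P_0$ generic. The sequence $P_1,\dots,P_n,\lambda$ is regular.
So the Koszul complex $\mathcal K'$ of $P_1,\dots,P_n$ resolves
$C=K[t]/(P_1,\dots,P_n)$, the form $\lambda$ is a nonzerodivisor on $C$, and
$C/\lambda C$ vanishes in degrees above $\sigma=\sum_{j\ge1}(d_j-1)$. Hence
$C_\mu\to B$ is bijective for $\mu\ge\sigma$. If $\nu>\eta$, then
$\nu-d_0\ge\sigma$. The strand in (R2) is the cone of
$P_0:\mathcal K'_{\nu-d_0}\otimes\Lambda\to\mathcal K'_\nu\otimes\Lambda$, so
it maps onto the complex $P_0:B\otimes\Lambda\to B\otimes\Lambda$ with exact
kernel. The two determinants therefore agree up to a unit.
\end{rem}

\begin{rem}
Since $\phi$ is generically finite, at most one $d_i$ is zero. In that case
$P_i$ is a scalar $a$, the resultant is by convention $a^e$ with
$e=\prod_{j\neq i}d_j$, and Theorem~\ref{res} remains true. Indeed, (R1)
holds because the other $n$ forms always have a common zero. In (R2) the
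strand is the cone of multiplication by $a$ on a complex of Euler
characteristic $e$. Finally, (R3) is B\'ezout's theorem if $i=0$, while for
$i\ne0$ its hypothesis forces $a\neq0$ and $B=0$.
\end{rem}

\section{The algebraic approach: the implicit equation as a norm}

For a quotient $Q$ of multihomogeneous polynomials in $S$, let $Q^\flat$ be
the result of setting $y_j=1$ for all $j\ge1$. Then $Q$ is the product of
$Q^\flat(x_0,y_0,x_1/y_1,\dots,x_n/y_n)$ and a Laurent monomial in
$y_1,\dots,y_n$. In particular,
\begin{equation}\label{flat}
 \text{if $Q^\flat$ does not involve $x_0,y_0$, then neither does $Q$.}
\end{equation}

The main theorem needs the next lemma only for $\psi=\phi$. The general case
will serve for the extra factors.

\begin{lem}\label{norm}
Let $Y$ be an irreducible variety of dimension $m$ with function field $F$.
Let $\psi:Y\dto(\PP^1)^{m+1}$ be a generically finite map with components
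$(a_i:b_i)$, where $a_i,b_i\in F$ for $0\le i\le m$. Let $H_\psi$ be the
irreducible equation of its closed image, and let $\psi':Y\dto(\PP^1)^m$ be
obtained by omitting the component of index $0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\psi'$ is not dominant, then $H_\psi$ does not involve $x_0,y_0$.
\item If $\psi'$ is dominant, then $x_j\mapsto a_j/b_j$ makes $F$ a finite
extension of $K=k(x_1,\dots,x_m)$, and for some $c\in K^*$
\[
 N_{F/K}(a_0y_0-b_0x_0)=c\,(H_\psi^\flat)^{\deg(\psi)} .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Some nonzero multihomogeneous polynomial free of $x_0,y_0$ vanishes on
the image of $\psi$, and $H_\psi$ divides it.

(ii) After exchanging $a_0$ with $b_0$ and $x_0$ with $y_0$ if necessary, all
the $b_i$ are nonzero. Put $r_i=a_i/b_i$, so that $r_1,\dots,r_m$ is a
transcendence basis of $F$. The form $H_\psi$ is the multihomogenization of
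the irreducible polynomial $h\in k[x_0,\dots,x_m]$ with $h(r_0,\dots,r_m)=0$.
By Gauss's lemma, $h$ is the minimal polynomial of $r_0$ over $K$, up to a
factor in $K^*$. The characteristic polynomial $N_{F/K}(x_0-r_0)$ is the
minimal polynomial raised to the power $[F:K(r_0)]$. This exponent is
$\deg(\psi)$, because $K(r_0)$ is the function field of the image. Now
homogenize with $y_0$ and multiply by $N_{F/K}(-b_0)\in K^*$.
\end{proof}

\section{The geometric approach}

\subsection{The implicit equation as a resultant}

Put $I^{(i)}=(f_i,g_i)\subset A$. For $\alpha\subset\{0,\dots,n\}$ put
$I^\alpha=\sum_{i\in\alpha}I^{(i)}$ and $X_\alpha=V(I^\alpha)\subset\PP^n$.
Let $M$ be the $2(n+1)\times(n+1)$ matrix of coefficients of the $L_i$ as
linear forms in $x_0,y_0,\dots,x_n,y_n$. Its $i$th column has $-g_i$ and
$f_i$ in the rows of $x_i$ and $y_i$, and zeros elsewhere. Let $I_r\subset A$
be the ideal of its $r\times r$ minors. We abbreviate
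$\Res(L_0,\dots,L_n)\in S$ to $\Res$.

\begin{thm}[Botbol]\label{main}
Let $\phi:\PP^n\dto(\PP^1)^{n+1}$ be a generically finite rational map, given
by pairs $(f_i:g_i)$ as above.
\begin{enumerate}[label=\textup{(\roman*)}]
\item These conditions are equivalent:
 \begin{enumerate}[label=\textup{(\alph*)}]
 \item $\KK$ is a free resolution of $R/(L_0,\dots,L_n)$;
 \item $\codim_A I_r\ge n+2-r$ for $r=1,\dots,n+1$;
 \item $\bigcap_{i_1<\dots<i_r}V(I^{(i_1)}\cdots I^{(i_r)})\subset\PP^n$ has
 dimension at most $r-2$, for $r=1,\dots,n$;
 \item $\dim X_\alpha\le n-|\alpha|$ for every $\alpha$.
 \end{enumerate}
\item Suppose that they hold.
 \begin{enumerate}[label=\textup{(\alph*)}]
 \item The polynomial $\Res$ is not zero.
 \item Suppose also that $\codim_AI^\alpha>|\alpha|$, that is,
 $\dim X_\alpha<n-|\alpha|$, whenever $1\le|\alpha|\le n$. Then for every
 $\nu>\eta$, up to factors in $k^*$,
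 \[
  \det((\KK)_\nu)=\Res=H^{\deg(\phi)}.
 \]
 \end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
(i) For $t\in\bar k^{n+1}$ let $\alpha(t)=\{i: f_i(t)=g_i(t)=0\}$. The
columns of $M$ have disjoint supports, so $M(t)$ has rank $n+1-|\alpha(t)|$.
Therefore, in $\PP^n$,
\[
 V(I_r)=\bigcup_{|\alpha|=n+2-r}X_\alpha
       =\bigcap_{i_1<\dots<i_r}V(I^{(i_1)}\cdots I^{(i_r)}),
\]
since each of these sets consists of the points at which fewer than $r$
columns are nonzero. This proves that (b), (c) and (d) are equivalent. The
case $r=n+1$, which is absent from (c), always holds because no $I^{(i)}$ is
zero.

Let $Z\subset\bar k^{n+1}\times\bar k^{2n+2}$ be the zero set of
$L_0,\dots,L_n$. Condition (a) means that $\dim Z\le 2n+2$. The fibre of $Z$
over $t$ is a linear space of dimension $n+1+|\alpha(t)|$. So (a) holds if
and only if each locally closed set $U_\alpha=\{t:\alpha(t)=\alpha\}$ has
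dimension at most $n+1-|\alpha|$. This is equivalent to (d), because the
affine zero set of $I^\alpha$ is $\bigcup_{\beta\supset\alpha}U_\beta$.

\smallskip
(ii)(a) If $\Res=0$, then by (R1) every fibre of $Z\to\bar k^{2n+2}$ contains
a line. Hence $\dim Z>2n+2$, a contradiction.

\smallskip
(ii)(b) The first equality is (R2). For the second, put
\[
 K=k(x_1,\dots,x_n),\qquad \ell_j=f_j-x_jg_j\in K[t]\quad(1\le j\le n),
\]
so that $\Res^\flat=\Res(L_0,\ell_1,\dots,\ell_n)$.

\smallskip
\emph{Step 1: no nonzero form of $A$ vanishes at a common zero
$p\in\PP^n(\bar K)$ of $\ell_1,\dots,\ell_n$.}
Let $Y$ be the smallest closed $k$-subvariety of $\PP^n$ containing $p$. Its
function field is the field $k(p)$ generated by the ratios of the coordinates
of $p$. Let $\alpha=\{j\ge1:f_j(p)=g_j(p)=0\}$. For each of the other
$n-|\alpha|$ indices $j\geq 1$, the equation $\ell_j(p)=0$ gives $g_j(p)\ne0$
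and $x_j=f_j(p)/g_j(p)\in k(p)$. The $x_j$ are algebraically independent, so
\[
 n-|\alpha|\le\dim Y\le\dim X_\alpha .
\]
By hypothesis this forces $\alpha=\emptyset$, and then $Y=\PP^n$.

\smallskip
\emph{Step 2: the resultant is a field norm.}
By Step 1 we may apply (R3) with $\lambda=t_0$. Setting $t_0=1$, we get
\[
 \Res^\flat=c\,N_{B/K}(f_0y_0-g_0x_0),\qquad c\in K^*,\quad
 B=K[t_1,\dots,t_n]/(\ell_1,\dots,\ell_n).
\]
Let $\phi'$ be $\phi$ without its component of index $0$. It maps any common
zero of the $\ell_j$ to $(x_1,\dots,x_n)$, a point with algebraically
independent coordinates. So if $\phi'$ is not dominant, there is no common
zero, $B=0$, and $\Res^\flat=c$.

If $\phi'$ is dominant, regard $F=k(t_1,\dots,t_n)$ as a finite extension of
$K$ through $x_j\mapsto f_j/g_j$. The product $g=g_1\cdots g_n$ is nonzero,
so it is a unit of $B$ by Step 1 and the Nullstellensatz. The relations
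$\ell_j=0$ then read $x_j=f_j/g_j$. Thus $B$ is obtained from
$k[t_1,\dots,t_n,1/g]$ by inverting the nonzero polynomials in
$f_1/g_1,\dots,f_n/g_n$. It is a ring between $K$ and its finite extension
$F$, hence a field. It contains $t_1,\dots,t_n$, so $B=F$.

\smallskip
\emph{Step 3: symmetry.}
Let $Q=\Res/H^{\deg(\phi)}$. In both cases of Step 2, Lemma~\ref{norm} gives
$Q^\flat\in K^*$. By \eqref{flat}, $Q$ does not involve $x_0,y_0$. The
hypotheses are symmetric in the indices $0,\dots,n$, so $Q$ involves none of
the pairs $x_i,y_i$. Hence $Q\in k^*$.
\end{proof}

\begin{rem}
The statement differs from the one in the arXiv version of \cite{Bot09} in
three small ways. First, for $r=1$ the intersection in (c) runs over
$0\le i\le n$; the range $1\le i\le n$ printed there is a misprint. Second,
we do not impose the inequality of (ii)(b) for $|\alpha|=n+1$, where no
proper ideal can satisfy it. Third, we have added condition (d). It is shown
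to be necessary in \cite[\S4.2]{Bot09}, and is said there not to be
sufficient. However, the example offered, $n=1$ with $f_0=g_0=f_1=g_1$, has
$X_{\{0,1\}}\neq\emptyset$ in positive degree, and so does not satisfy (d).
\end{rem}

\subsection{Analysis of the extra factors}

We now assume only the equivalent conditions of Theorem~\ref{main}(i). The
algebra $B$ may then have several local factors, and each of them contributes
a norm.

For an irreducible closed subvariety $Y\subset\PP^n$, let $\alpha(Y)$ be the
set of indices $i$ such that $f_i$ and $g_i$ vanish on $Y$. Condition (d)
gives
\begin{equation}\label{ineq}
 \dim Y\le n-|\alpha(Y)|.
\end{equation}

\begin{defn}
We call $Y$ \emph{critical} if equality holds in \eqref{ineq}. The critical
subvarieties are exactly the irreducible components of dimension $n-|\alpha|$
of the various $X_\alpha$. They are finite in number, and $\PP^n$ is one of
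them.

Let $Y$ be critical and $\alpha=\alpha(Y)$. The pairs $(f_i:g_i)$ with
$i\notin\alpha$ define a rational map
\[
 \phi_Y:Y\dto(\PP^1)^{\dim Y+1}.
\]
Let $\CC$ be the set of critical $Y$ for which $\phi_Y$ is generically
finite. For $Y\in\CC$, let $H_Y\in k[x_i,y_i:i\notin\alpha]$ be the
irreducible equation of the closed image of $\phi_Y$.

Let $(\OO,\mm)$ be the local ring of $\PP^n$ along $Y$. We regard the
$f_i,g_i$ as elements of $\OO$ by setting equal to $1$ a coordinate that does
not vanish on $Y$. Writing $x_\alpha$ for the variables $x_i$ with
$i\in\alpha$, we put
\[
 B_Y=\OO[x_\alpha]_{\mm\OO[x_\alpha]}\big/(f_i-x_ig_i:i\in\alpha),
 \qquad \mu_Y=\length B_Y .
\]
The ring $B_Y$ does not depend on the chosen coordinate. It is local with
residue field $k(Y)(x_\alpha)$, so $\mu_Y\ge1$. Note that $\mu_{\PP^n}=1$.
\end{defn}

The members of $\CC$ other than $\PP^n$ are the varieties
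$X_{\alpha,i}^{red}$ that index the extra factors in \cite[\S4.2]{Bot09}.

\begin{thm}\label{general}
Assume the conditions of Theorem~\ref{main}\textup{(i)}. Then $\mu_Y$ is
finite for every $Y\in\CC$, and for $\nu>\eta$, up to factors in $k^*$,
\[
 \det((\KK)_\nu)=\Res
 =H^{\deg(\phi)}\prod_{Y\in\CC,\;Y\ne\PP^n}H_Y^{\,\mu_Y\deg(\phi_Y)} .
\]
\end{thm}

\begin{proof}
The first equality is again (R2). Keep $K$ and the $\ell_j$ as before, and
let $V\subset\PP^n_K$ be the subscheme defined by $\ell_1,\dots,\ell_n$. For
each $i$, let $\CC_i$ be the set of critical $Y$ such that $i\notin\alpha(Y)$
and $\phi_Y$ becomes dominant when its component of index $i$ is omitted.
Then $\CC=\bigcup_i\CC_i$, because any set of generators of a field extension
contains a transcendence basis.

\smallskip
\emph{Step 1: every point $p$ of $V$ lies over the generic point of some
$Y\in\CC_0$.}
Let $Y$ be the closure of the image of $p$ in $\PP^n_k$, and let
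$J=\{1,\dots,n\}\setminus\alpha(Y)$. For $j\in J$ we have
$x_j=f_j/g_j\in k(Y)$ in the residue field of $p$. With \eqref{ineq} this
gives
\[
 |J|\le\dim Y\le n-|\alpha(Y)|\le|J| .
\]
All three are equalities. So $Y$ is critical, $0\notin\alpha(Y)$, and the
$f_j/g_j$ with $j\in J$ form a transcendence basis of $k(Y)$.

\smallskip
\emph{Step 2: over the generic point of each $Y\in\CC_0$ there is exactly one
point of $V$, and its local ring is $B_Y$.}
Let $\alpha=\alpha(Y)$, let $J$ be as above, and let
$T=k[x_1,\dots,x_n]\setminus\{0\}$. For $j\in J$ the element $g_j$ is a unit
of $\OO$, so the equation $\ell_j=0$ eliminates $x_j$. The part of $V$ over
$\Spec\OO$ is therefore the spectrum of
\[
 E=T^{-1}\bigl(\OO[x_\alpha]/(\ell_i:i\in\alpha)\bigr),
\]
where $x_j$ acts as $f_j/g_j$ for $j\in J$. The ring
$E/\mm E=T^{-1}k(Y)[x_\alpha]$ contains $K$, and its fraction field
$\kappa_Y=k(Y)(x_\alpha)$ is finite over $K$. Hence $E/\mm E=\kappa_Y$. So
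$\mm E$ is the only prime of $E$ over $\mm$, and $E_{\mm E}=B_Y$.

\smallskip
\emph{Step 3: norms and symmetry.}
By Steps 1 and 2, $V$ has finitely many points. It is thus the spectrum of
the finite $K$-algebra $\prod_{Y\in\CC_0}B_Y$. In particular $\mu_Y$ is
finite for $Y\in\CC_0$, and by symmetry for all $Y\in\CC$.

As $K$ is infinite, some nonzero linear form $\lambda\in K[t]$ vanishes
nowhere on $V$. Apply (R3), and filter each $B_Y$ by a composition series,
whose $\mu_Y$ quotients are isomorphic to $\kappa_Y$. Up to factors in $K^*$
we obtain
\[
 \Res^\flat=\prod_{Y\in\CC_0}N_{\kappa_Y/K}(f_0y_0-g_0x_0)^{\mu_Y}
           =\prod_{Y\in\CC_0}(H_Y^\flat)^{\mu_Y\deg(\phi_Y)} .
\]
For the first equality, note that dehomogenizing $L_0$ by a coordinate
instead of $\lambda$ only multiplies it by an element of $\kappa_Y^*$. The
second is Lemma~\ref{norm}(ii) for $\phi_Y$, since a basis of $k(Y)$ over
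$k(x_j:j\in J)$ is also a basis of $\kappa_Y$ over $K$.

If $Y\in\CC\setminus\CC_0$, then $H_Y$ does not involve $x_0,y_0$, either
because $0\in\alpha(Y)$ or by Lemma~\ref{norm}(i). By \eqref{flat}, the
quotient of $\Res$ by $\prod_{Y\in\CC}H_Y^{\mu_Y\deg(\phi_Y)}$ does not
involve $x_0,y_0$. By symmetry it is a constant.
\end{proof}

\begin{cor}
Assume the conditions of Theorem~\ref{main}\textup{(i)}, and that all the
$d_i$ are positive. Then $\Res$ is a constant multiple of $H^{\deg(\phi)}$ if
and only if $\codim_AI^\alpha>|\alpha|$ whenever $1\le|\alpha|\le n$.
\end{cor}

\begin{proof}
The condition is sufficient by Theorem~\ref{main}. If it fails, there is a
critical $Y\ne\PP^n$. Choose one that is minimal for inclusion. Since
$|\alpha(Y)|\le n$, we may assume that $0\notin\alpha(Y)$. The $\ell_i$ with
$i\in\alpha(Y)$ vanish on $Y$. The remaining $\ell_j$ are $\dim Y$ forms of
positive degree, so they have a common zero in $Y(\bar K)$. By Step 1 of the
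last proof, this point lies over the generic point of a member of $\CC_0$
contained in $Y$. By minimality that member is $Y$. So $H_Y$ divides
$\Res/H^{\deg(\phi)}$, by Theorem~\ref{general}.
\end{proof}

\section{Examples}

In both examples $n=2$, and $u,v,w$ are the coordinates of $\PP^2$.

\begin{exmp}
Let $\phi=(u^d:v^d)\times(v^d:w^d)\times(w^d:u^d)$ with $d\ge1$. The sets
$X_{\{i\}}$ are three distinct points, so Theorem~\ref{main}(ii)(b) applies.
The field $B=k(u/w,v/w)$ has degree $d^2$ over $K=k(x_1,x_2)$, and
$f_0/g_0=1/(x_1x_2)$ lies in $K$. Up to a factor in $K^*$, the norm of $L_0$
is $(x_0x_1x_2-y_0)^{d^2}$. Up to a constant,
\[
 \Res=(x_0x_1x_2-y_0y_1y_2)^{d^2}.
\]
The computation is the same when the characteristic divides $d$, in which
case $\phi$ is inseparable.
\end{exmp}

\begin{exmp}
The map $\phi=(uv:uw)\times(u^2+v^2:v^2)\times(v^2:w^2)$ is studied by
computer in \cite[\S5]{Bot09}. It satisfies (d) and has four critical
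subvarieties, all of them in $\CC$:
\[
\begin{array}{c|c|c|c|c|c}
 Y&\alpha(Y)&\text{ideal defining }B_Y&\mu_Y&\deg(\phi_Y)&H_Y\\ \hline
 \PP^2&\emptyset&(0)&1&2&x_0^2y_2-y_0^2x_2\\
 V(u)&\{0\}&(u)&1&2&x_1-y_1\\
 (0:0:1)&\{0,1\}&(u,v^2)&2&1&x_2\\
 (1:0:0)&\{0,2\}&(v-x_0w,w^2)&2&1&y_1
\end{array}
\]
By Theorem~\ref{general}, up to a constant,
\[
 \Res=(x_0^2y_2-y_0^2x_2)^2\,(x_1-y_1)^2\,x_2^2\,y_1^2 .
\]
This has degree $4$ in each pair of variables, as the resultant of three
conics must.
\end{exmp}

\end{document}
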